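# The sharp systole inequality for spherical surfaces with conical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondello and Panov bounded the systole of a spherical surface with conical points from below in terms of its extremal systole and its non-bubbling parameter NB. Their examples leave a factor of about 3 in the exponent undecided. We prove that
$$\mathrm{sys}\ \ge\ \tfrac{\pi}{2}\,\mathrm{NB}\,\exp\left(-2\pi\Lambda/\mathrm{Extsys}\right),$$
where $\Lambda$ is an explicit piecewise linear function of the angles. In positive genus, $\Lambda$ is the optimal exponent for every angle vector with $\mathrm{NB}>0$. In genus zero it is optimal on an explicit unbounded open set of angle vectors.

## 1. Introduction

This paper studies how fast the systole of a spherical surface can shrink when its conformal structure degenerates. The starting point is the systole inequality of Mondello and Panov [MP, Theorem C]. Our results are the following.

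- **(A)** A systole inequality with an explicit exponent $\Lambda$ holds for all spherical surfaces with $\chi(\dot S)<0$. It is linear in the non-bubbling parameter, and its constant $\pi/2$ is attained.
- **(B)** In positive genus, the exponent $\Lambda$ is optimal for each angle vector with $\mathrm{NB}>0$. In genus zero it is optimal under an explicit condition on the angles.
- **(C)** The best constant that can replace the factor $1-3\chi(\dot S)$ of [MP] is determined for every genus and every number of conical points.

### 1.1 Setting

Let $S$ be a compact, connected, oriented surface of genus $g$ with $n\ge1$ marked points $\boldsymbol x=(x_1,\dots,x_n)$, and let $\dot S=S\setminus\boldsymbol x$. We assume throughout that
$$N:=-\chi(\dot S)=2g-2+n\ge1 .$$
We call $S$ a *spherical surface* if $\dot S$ carries a metric of curvature 1 with a conical point of angle $2\pi\vartheta_i$ at each $x_i$. The points are numbered so that $\vartheta_1\ge\dots\ge\vartheta_n>0$. By Gauss–Bonnet,
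$$a:=\|\boldsymbol\vartheta\|_1-N=\mathrm{Area}(S)/2\pi>0 .$$

**Definition 1.1 (Systoles).** The *systole* $\mathrm{sys}(S)$ is half the length of a shortest geodesic arc or loop with endpoints in $\boldsymbol x$. A simple closed curve $\gamma\subset\dot S$ is *essential* if it bounds no disk containing at most one conical point. Its *extremal length* is
$$\mathrm{Ext}_\gamma=\sup\ \frac{\inf_{\gamma'\simeq\gamma}\ell(\gamma')^2}{\mathrm{Area}},$$
where the supremum is over conformal metrics on $\dot S$. The *extremal systole* $E=\mathrm{Extsys}(\dot S)$ is the infimum of $\mathrm{Ext}_\gamma$ over essential $\gamma$. For $(g,n)=(0,3)$ we set $E=+\infty$.

**Definition 1.2 (Non-bubbling parameter).** The number $\mathrm{NB}\in[0,1]$ is the distance from $a$ to the set
$$\Big\{2b+2\sum_{i\in I}\vartheta_i\ :\ b\in\mathbb Z_{\ge0},\ I\subseteq\{1,\dots,n\}\Big\}.$$

These agree with the definitions of [MP], by Lemmas 3.7 and 9.1 there. We use three elementary facts from that paper.

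- **(F1)** The systole is realized by a simple geodesic arc or loop of length $2\,\mathrm{sys}(S)\le\pi$ (Lemmas 3.7 and 3.10).
- **(F2)** Every essential curve is longer than $2\,\mathrm{sys}(S)$ (Corollary 3.11).
- **(F3)** $\mathrm{sys}(S)\le\pi\vartheta_n$ (Lemma 3.13).

**Definition 1.3 (The exponent).** Put $\vartheta_i=0$ for $i>n$, and
$$c_k:=\vartheta_1+\dots+\vartheta_{k+1}-k\qquad(0\le k\le N).$$
If $g=0$, let $\lambda_k=1$ for $1\le k<N$ and $\lambda_N=0$. If $g\ge1$, let
$$\lambda_k=\begin{cases}1/4& k=N,\\ 1/2& k=n,\,n+2,\,\dots,\,N-2,\\ 1&\text{for all other }1\le k<N.\end{cases}$$
Writing $t^+=\max(t,0)$, we define $\Lambda=\Lambda_g(\boldsymbol\vartheta):=\sum_{k=1}^N\lambda_k\,c_k^+$.

The sequence $(c_k)$ is concave and $c_0>0$. If $g\ge1$ then $c_N=a$, so all $c_k$ are positive. Explicitly,
$$\Lambda_0=\sum_{k=1}^{n-3}c_k^+,\qquad \Lambda_g=\sum_{k=1}^{n-1}c_k+\frac{6g-5}{4}\,a+\frac{(g-1)(3g-2)}{2}\quad(g\ge1).$$
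For a torus with one conical point this gives $\Lambda=(\vartheta_1-1)/4$.

### 1.2 Main results

**Theorem A (Systole inequality).** *Every spherical surface with $\chi(\dot S)<0$ satisfies*
$$\mathrm{sys}(S)\ \ge\ \frac{\pi}{2}\,\mathrm{NB}\cdot\exp\left(-\frac{2\pi\,\Lambda_g(\boldsymbol\vartheta)}{\mathrm{Extsys}(\dot S)}\right).$$

Neither the constant $\pi/2$ nor the power of $\mathrm{NB}$ can be improved in this statement (Remark 7.1). The next theorem concerns the exponent.

**Theorem B (Optimality of the exponent).** *Fix $g$ and $\boldsymbol\vartheta$ with $a>0$, and assume one of the following.*

*(i) $g\ge1$ and $a\notin2\mathbb Z$. The second condition holds whenever $\mathrm{NB}>0$.*

*(ii) $g=0$, $n\ge4$, $c_{n-3}>0$, and the numbers $y_1=\cos\pi c_{n-3}$, $y_2=\cos\pi\vartheta_{n-1}$, $y_3=\cos\pi\vartheta_n$ satisfy*
$$y_1^2+y_2^2+y_3^2+2y_1y_2y_3<1 .$$

*Then there are a constant $C=C(g,\boldsymbol\vartheta)$ and a sequence of spherical surfaces of genus $g$ with angles $2\pi\boldsymbol\vartheta$ along which*
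$$E\to0\qquad\text{and}\qquad \mathrm{sys}(S)\le C\exp(-2\pi\Lambda/E).$$

In particular, suppose that $g\ge1$ and $\mathrm{NB}>0$. On the moduli space of spherical surfaces with these angles we then have
$$\limsup_{E\to0}\ E\cdot\log\frac1{\mathrm{sys}(S)}=2\pi\Lambda_g(\boldsymbol\vartheta),$$
and Theorem A is sharp along a degenerating sequence up to a bounded factor.

**Corollary C (The optimal topological constant).** *Let $(g,n)\ne(0,3)$ and put*
$$R_{0,n}=n-3,\qquad R_{g,n}=n+\frac{3g}{2}-\frac94\quad(g\ge1).$$
*Then*
$$\mathrm{sys}(S)\ge\frac\pi2\,\mathrm{NB}\cdot\exp\left(-\frac{2\pi R_{g,n}\|\boldsymbol\vartheta\|_1}{E}\right).$$
*For each $(g,n)$ the number $R_{g,n}$ cannot be lowered. This remains so if $\frac\pi2\mathrm{NB}$ is replaced by any function of $\boldsymbol\vartheta$ that is positive where $\mathrm{NB}>0$.*

One case is left open. In genus zero, when (ii) fails, Theorem A still holds, but we do not determine the best exponent for the individual angle vector.

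### 1.3 Context and known results

Compactness of the set of spherical metrics in a fixed conformal class, for $\mathrm{NB}>0$ and all $\vartheta_i>1$, is due to Bartolucci and Tarantello [BT]. Mondello and Panov obtained a quantitative version for all angles and varying conformal class [MP, Theorem C]. For $(g,n)\ne(0,3)$ and $0<\varepsilon<\frac12$, it reads
$$\mathrm{NB}\ge\varepsilon\ \text{ and }\ E\ge\frac{2\pi\|\boldsymbol\vartheta\|_1}{\log(1/\varepsilon)}\quad\Longrightarrow\quad \mathrm{sys}(S)\ge\left(\frac{\varepsilon}{4\pi\|\boldsymbol\vartheta\|_1}\right)^{3N+1}.$$
Under the same hypotheses, Corollary C gives
$$\mathrm{sys}(S)\ge\tfrac\pi2\,\varepsilon^{\,1+R_{g,n}},\qquad\text{where }R_{g,n}<N .$$

The examples in [MP, Appendix A.2] have genus zero. They show that the constant of Corollary C is at least $n-4$ in that genus, against the upper bound $3N+1=3n-5$.

We know of no later improvement of the inequality. Subsequent work includes the description of the moduli spaces for $(g,n)=(1,1)$ in [EMP]; see also the survey [E2].

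### 1.4 Ideas of the proofs

From [MP] we take the general plan. One sweeps $S$ by level sets of a distance function, bounds the moduli of the resulting cylinders by $1/E$, and shows that disks with short boundary have almost quantized area.

We use the distance from a single systole geodesic, where [MP] use the distance from $\boldsymbol x$. This gives an increasing family of connected subsurfaces, to which the parallel curves method of Fiala [F] and Hartman [H] applies. Parallel curves and Gauss–Bonnet were used to bound moduli in non-positive curvature in [R] and [BE].

Let $L$ be the boundary length of such a subsurface, and let $\delta$ be the distance of its area from the quantized values. We follow the quantity $\sqrt{L^2+\delta^2}$, which is modelled on the expression $L^2+\mathrm{Area}^2$ in the Bol–Fiala isoperimetric inequality. It starts from $4\,\mathrm{sys}(S)$, ends at $2\pi\,\mathrm{NB}$, and never jumps upwards. Its logarithm grows by at most $2\pi\Lambda/E$ in total.

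The control of the jumps rests on a sharp area estimate for disks. Its proof uses the classical relation between enclosed area and horizontal lifts in the Hopf fibration, as in [P].

The surfaces of Theorem B are chains of tiny, almost flat pairs of pants, closed up by one spherical piece of definite size. Nested flat models of this kind appear in the study of colliding conical points [MZ, dBS].

### 1.5 Content of the paper

Section 2 describes the distance function, and Section 3 the subsurfaces it defines. Section 4 contains the area estimate for disks. Theorem A is proved in Section 5 and Theorem B in Section 6. Section 7 collects the consequences.

## 2. Geometry of the distance from a systole geodesic

In this section we establish the regularity of the distance function and two estimates for the lengths of its level sets. Fix a geodesic $\sigma$ as in (F1), and let $\rho=d(\cdot,\sigma)$.

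**Lemma 2.1 (Structure of $\rho$).** *There is a finite graph in $S$, with smooth edges of finite length, that contains $\sigma$, has $\boldsymbol x$ among its vertices, and has the following properties.*

*(a) On each face, $\rho$ is smooth, $|\nabla\rho|=1$, and $\Delta\rho$ is integrable. Moreover $\rho$ is smooth up to each open edge from either side.*

*(b) Along each open edge, $\rho$ is constant or has nowhere vanishing derivative.*

*(c) At a point of an open edge not in $\sigma$, the two one-sided gradients either coincide, or are mirror images of each other and both point towards the edge.*

*Proof.* Triangulate $S$ by small convex geodesic triangles, with $\sigma$ in the 1-skeleton and $\boldsymbol x$ among the vertices.

A shortest path from $\sigma$ to a point $p$ can break only at conical points. Its last smooth segment either starts at some $x_i$ and has length at most $\pi$, or leaves $\sigma$ orthogonally and has length at most $\pi/2$. Such a segment crosses a bounded number of triangles, because near a vertex it turns around that vertex by an angle at most $\pi$.

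Develop the finitely many possible sequences of triangles into $\mathbb S^2$. On each triangle, $\rho$ is then the minimum of finitely many functions of the form
$$\rho(x_i)+d_{\mathbb S^2}(\cdot,O)\qquad\text{or}\qquad \pi/2-d_{\mathbb S^2}(\cdot,O),$$
each defined on a semialgebraic set. The set where a given one of them realizes the minimum is also semialgebraic.

Take a finite stratification compatible with these sets [BCR, Chapter 9], with the points $\pm O$ among its vertices. Subdivide the edges at the finitely many isolated critical points of the restriction of $\rho$. This gives (b). It also gives (a), since $\Delta\rho=\pm\cot d_{\mathbb S^2}(\cdot,O)$ on a face.

The two gradients at a point of an edge are unit vectors with the same tangential component. So they coincide or are mirror images. Suppose they were distinct and pointed away from the edge. Then $\rho$ would decrease at unit rate in no direction from that point. This is impossible, since a shortest path from $\sigma$ arrives there. ∎

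Call *exceptional* the values $0=r_0<r_1<\dots<r_J=\max\rho$ that $\rho$ takes at the vertices. The other positive values are *regular*.

By (a) and (b), over each interval $(r_{j-1},r_j)$ the map $\rho$ is a trivial fibration. Its fibres are finite unions of disjoint piecewise smooth circles in $\dot S$. We call the components of $\rho^{-1}(r_{j-1},r_j)$ *level cylinders*.

**Lemma 2.2 (Length of level curves).**

*(a) Let $\gamma_r$ be the level curves in a level cylinder. Let $\kappa(\gamma_r)$ be the total turning of $\gamma_r$, that is, its integrated geodesic curvature plus its exterior angles as a boundary curve of $\{\rho\le r\}$. Then*
$$\frac{d}{dr}\ell(\gamma_r)\le\kappa(\gamma_r).$$

*(b) Let $r<r'$ be regular, and let $W$ be a union of components of $\{\rho>r\}$. Then*
$$\ell\big(W\cap\{\rho=r'\}\big)\le\ell(\partial W)+\int_{\{r<\rho<r'\}}|\Delta\rho| ,$$
*where $\Delta\rho$ is computed on the faces. The same holds for $r=0$ and $W=S\setminus\sigma$, with $4\,\mathrm{sys}(S)$ in place of $\ell(\partial W)$.*

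*Proof.* (a) The smooth arcs of $\gamma_r$ move with unit normal speed, and they contribute the integral of their geodesic curvature to the derivative.

At a corner, by Lemma 2.1(c), both gradients run into the edge and make an angle $\beta\in(0,\pi/2)$ with it. The exterior angle there is $-2\beta$. Each of the two adjacent arcs is shortened at rate $\tan\beta\ge\beta$.

(b) Apply the divergence theorem to $\nabla\rho$ on the parts of the faces lying in $W\cap\{\rho<r'\}$. The field is bounded, so the vertices contribute nothing. By Lemma 2.1(c), the net flux into each edge not in $\sigma$ is non-negative. The flux out of the two sides of $\sigma$ is at most $2\ell(\sigma)=4\,\mathrm{sys}(S)$. ∎

The next lemma is the usual length–area estimate; compare [MP, Lemma 5.5].

**Lemma 2.3 (Homotopic level cylinders).** *Let $C_1,\dots,C_l$ be distinct level cylinders, all homotopic in $\dot S$ to the same essential curve $\gamma$. Let $\gamma^i_r$ be their level curves. Then*
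$$\sum_i\int\frac{dr}{\ell(\gamma_r^i)}\le\frac1E .$$

*Proof.* Consider a conformal metric with length element $f\,ds$ and area $A$. Let $\ell_f$ be the infimum of the lengths of curves homotopic to $\gamma$ in this metric. By Cauchy–Schwarz,
$$\frac{\ell_f^2}{\ell(\gamma_r^i)}\le\int_{\gamma_r^i}f^2\,ds .$$
Integrate in $r$ and sum over $i$. By the coarea formula, the right-hand side becomes at most $A$. Hence the sum in the statement is at most $1/\mathrm{Ext}_\gamma\le1/E$. ∎

## 3. Cores and the moduli of their collars

Here we fill in the inessential part of the complement of $\{\rho\le r\}$ and follow the topology of the resulting subsurface. This is where the exponent $\Lambda$ arises.

### 3.1 Cores

**Definition 3.1 (Bubbles and cores).** Let $r$ be regular. A component of $\{\rho>r\}$ is a *bubble* if it is a disk containing at most one conical point. The *core* $\Sigma_r$ is the union of $\{\rho\le r\}$ and all the bubbles. We put $L(r)=\ell(\partial\Sigma_r)$.

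The sets $\{\rho<r\}$ are connected. Hence $\Sigma_r$ is connected, and for $r'>r$ every component of $\{\rho>r'\}$ that lies in a bubble is again a bubble. So the cores increase with $r$, and $\Sigma_r=S$ for $r>r_J$.

**Lemma 3.2 (Topology of the cores).** *Suppose $\Sigma_r\neq S$, and put $k(r)=-\chi(\Sigma_r\setminus\boldsymbol x)$.*

*(a) All components of $\partial\Sigma_r$ are essential, and $1\le k(r)\le N$.*

*(b) If $r<r'$ and $\Sigma_{r'}\ne S$, then $k(r)\le k(r')$. If equality holds, then the two cores contain the same conical points, and distinct components of $\partial\Sigma_{r'}$ are isotopic in $\dot S$ to distinct components of $\partial\Sigma_r$.*

*(c) If $k(r)=N$, then $S\setminus\Sigma_r$ is a union of annuli without conical points, and $g\ge1$.*

*Proof.* Suppose a boundary curve bounds a disk with at most one conical point. This disk is not a component of $S\setminus\Sigma_r$, because bubbles have been filled in. So it contains $\Sigma_r$, and hence $\sigma$. Then $\sigma$ is a loop bounding a disk with no conical point in its interior. The developing map of that disk sends $\sigma$ to a geodesic of $\mathbb S^2$ with equal endpoints and length at most $\pi$, which is impossible. Thus all boundary curves are essential. Since $\Sigma_r$ contains a conical point, $k(r)\ge1$.

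It follows that no component of $\dot S\setminus\Sigma_r$, or of $(\Sigma_{r'}\setminus\Sigma_r)\setminus\boldsymbol x$, is a disk or a once-punctured disk. Each such component therefore has $\chi\le0$, with equality only for an annulus without conical points.

The remaining claims follow from additivity of $\chi$ and connectedness of the cores. In (c), an annulus with both ends on the connected surface $\Sigma_r$ has a non-separating waist, so $g\ge1$. ∎

Let $K\subseteq\{1,\dots,N\}$ be the set of values taken by $k(r)$. For $k\in K$, let $T_k$ be the set of regular $r$ with $\Sigma_r\ne S$ and $k(r)=k$. It is a union of intervals $(r_{j-1},r_j)$.

For $r$ in the last of these intervals, let $g_k$, $m_k$ and $w_k$ be the genus, the number of conical points and the number of boundary components of $\Sigma_r$. Then
$$k=2g_k-2+m_k+w_k ,\tag{3.1}$$
and $g_k$ and $m_k$ are non-decreasing in $k$. Define
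$$d_k=\sum_{x_i\in\Sigma_r}\vartheta_i-k,\qquad \omega_k=\begin{cases}1/4& k=N,\\ 1/2& k<N,\ w_k\ge2,\\ 1& k<N,\ w_k=1.\end{cases}$$
By Lemma 3.2(b), the number $d_k$ is the same for all $r\in T_k$.

**Lemma 3.3 (Conformal duration of a stage).** *For every $k\in K$,*
$$\int_{T_k}\frac{dr}{L(r)}\le\frac{\omega_k}{E}.$$

*Proof.* Write $w=w_k$. By Lemma 3.2(b), for every $r\in T_k$ we can choose distinct components $\gamma_r^1,\dots,\gamma_r^w$ of $\partial\Sigma_r$ such that the isotopy class of $\gamma^i_r$ does not depend on $r$. We make this choice consistently along level cylinders. By Cauchy–Schwarz,
$$\frac1{L(r)}\le\frac1{w^2}\sum_{i=1}^w\frac1{\ell(\gamma_r^i)}.$$
Suppose the $\gamma^i_r$ represent $w'$ distinct isotopy classes. Lemma 2.3 then bounds the integral by $w'/(w^2E)$.

We always have $w'\le w$, which settles the case $k<N$. If $k=N$, Lemma 3.2(c) gives $w\ge2$ and $w'\le w/2$. ∎

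### 3.2 The worst order of events

**Lemma 3.4 (Combinatorial bound).** *We have $\sum_{k\in K}\omega_k\,d_k^+\le\Lambda$.*

*Proof.* By (3.1), $m_k\le k+1$, and hence $d_k\le c_k$. If $g=0$, then $N\notin K$ and the claim follows.

Let $g\ge1$. For $t>0$, put
$$K_t=\{k\in K: d_k>t\},\qquad I_t=\{1\le k\le N: c_k>t\}\supseteq K_t .$$
It suffices to prove
$$\sum_{k\in K_t}\omega_k\le\sum_{k\in I_t}\lambda_k \tag{3.2}$$
and to integrate over $t$.

By concavity of $(c_k)$, the set $I_t$ is empty or an interval of integers $[p,q]$. If $q<n$, every $\lambda_k$ on the right of (3.2) equals 1, and we are done.

Assume $q\ge n$. Then $p\le n$, because $c_k$ decreases for $k\ge n$. Since $\omega_N=\lambda_N$, it suffices to compare the terms with $k\le q':=\min(q,N-1)$. Note that $q'\ge n-1$. All the weights involved now equal $1$ or $1/2$. So it is enough to show that the weight 1 occurs on the left no more often than on the right.

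Let $k\in K_t$ with $k\le q'$ and $w_k=1$, and put
$$j(k)=m_k+g_k-1=k-g_k\ge1 .$$
The map $j$ is injective, because $m_k$ and $g_k$ are non-decreasing and together determine $k$.

We have $j(k)+1\ge m_k$ and $j(k)\le k$. Hence $c_{j(k)}\ge d_k>t$, and so $j(k)\ge p$. On the other hand,
$$2j(k)=k+m_k-1\le q'+n-1 .$$
The number of such $k$ is therefore at most
$$\Big\lfloor\frac{q'+n-1}2\Big\rfloor-p+1=(n-p)+\Big\lfloor\frac{q'-n+1}2\Big\rfloor .$$
This is exactly the number of $k\in[p,q']$ with $\lambda_k=1$. ∎

## 4. Disks with one conical point

The goal of this section is to control what happens to the area when a bubble is added to a core. The estimate takes the place of [MP, Theorem 8.2]. It needs no assumption on the length of the boundary or on its distance from the conical point.

**Definition 4.1 (Area defect).** For a closed set $\Sigma\subseteq S$, let $\delta(\Sigma)$ be the distance from $\mathrm{Area}(\Sigma)$ to the set
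$$\Big\{4\pi b+4\pi\sum_{i\in I}\vartheta_i\ :\ b\in\mathbb Z_{\ge0},\ \{x_i\}_{i\in I}\subset\Sigma\Big\}.$$

Thus $\delta(\Sigma)\le\min(2\pi,\mathrm{Area}(\Sigma))$ and $\delta(S)=2\pi\,\mathrm{NB}$. Enlarging $\Sigma$ increases $\delta$ by at most the added area.

**Proposition 4.2 (Adding a bubble).** *Let $D\subset S$ be an open disk, disjoint from $\Sigma$, that contains at most one conical point. Suppose its boundary is a piecewise smooth simple curve in $\dot S$ of length $\ell$. Then*
$$\delta(\Sigma\cup\overline D)^2\le\delta(\Sigma)^2+\ell^2 .$$

*Proof.* Let $x\in D$ be the conical point and $2\pi\vartheta$ its angle. If $D$ contains none, take any $x\in D$ and $\vartheta=1$.

Choose a developing map $f$ to the Riemann sphere with $f(x)=0$. Its monodromy is multiplication by $e^{2\pi i\vartheta}$. Hence $s=2\arctan|f|$ and $d\phi=d\arg f$ are single-valued, and the metric is $ds^2+\sin^2\!s\,d\phi^2$.

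We may assume that $f$ has no zeros or poles on $\partial D$. Indeed, this can be arranged by a perturbation that changes the length and the area arbitrarily little. Let $n_0$ and $n_\infty$ be the numbers of zeros and poles of $f$ in $D\setminus\{x\}$, and put
$$e_1=\int_{\partial D}2\sin^2(s/2)\,d\phi,\qquad e_2=\int_{\partial D}2\cos^2(s/2)\,d\phi .$$
The exterior derivatives of the two integrands are the area form and its negative. So Stokes' formula gives
$$\mathrm{Area}(D)=4\pi n_\infty+e_1=4\pi(\vartheta+n_0)-e_2 .$$

Write $\mathrm{Area}(\Sigma)$ as a nearest element of the set in Definition 4.1 plus a number $A$, so that $|A|=\delta(\Sigma)$. Then
$$\delta(\Sigma\cup\overline D)\le2\mu,\qquad\text{where }2\mu:=\min\big(|e_1+A|,\ |e_2-A|,\ 2\pi\big).$$
It remains to prove that $2\mu\le\sqrt{\ell^2+A^2}$. We may assume $\mu>0$.

Parametrize $\partial D$ by $t\in[0,1]$ with constant speed $\ell$, and set
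$$u(t)=\int_0^t\Big(\cos^2\frac s2\,\dot\phi-\frac A2\Big),\qquad v(t)=\int_0^t\Big(\sin^2\frac s2\,\dot\phi+\frac A2\Big).$$
Then $u(1)=(e_2-A)/2$ and $v(1)=(e_1+A)/2$. Both have absolute value at least $\mu$. Consider the path
$$\psi(t)=\Big(\sin\frac s2\;e^{i\mu u(t)/u(1)},\ \cos\frac s2\;e^{i\mu v(t)/v(1)}\Big)$$
in the unit sphere $\mathbb S^3\subset\mathbb C^2$. Its speed satisfies
$$|\dot\psi|^2\le\frac{\dot s^2}4+\sin^2\frac s2\,\dot u^2+\cos^2\frac s2\,\dot v^2=\frac{\dot s^2+\sin^2\!s\,\dot\phi^2+A^2}{4}=\frac{\ell^2+A^2}4 .$$
The path joins $\psi(0)$ to $e^{i\mu}\psi(0)$. These points are at distance $\mu$ in $\mathbb S^3$, because $\mu\le\pi$. The claim follows. ∎

## 5. Proof of the systole inequality

We now combine the estimates of the previous three sections.

*Proof of Theorem A.* For regular $r$, write $\delta(r)=\delta(\Sigma_r)$ and
$$Q(r)=\sqrt{L(r)^2+\delta(r)^2}.$$
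Whenever $\Sigma_r=S$, we have $Q(r)=2\pi\,\mathrm{NB}$.

*Step 1: between exceptional values.* Consider an interval $(r_{j-1},r_j)\subset T_k$. By Lemma 2.2(a) and Gauss–Bonnet on $\Sigma_r$,
$$L'(r)\le\kappa(\partial\Sigma_r)=2\pi d_k-\mathrm{Area}(\Sigma_r)\le2\pi d_k-\delta(r).$$
The derivative of $\mathrm{Area}(\Sigma_r)$ is $L(r)$. So $\delta$ is locally Lipschitz, and $|\delta'|\le L$ almost everywhere. Therefore
$$QQ'=LL'+\delta\delta'\le2\pi d_kL .$$
Since $Q\ge L$, we obtain
$$(\log Q)'\le\frac{2\pi d_k^+}{L}.\tag{5.1}$$

*Step 2: across an exceptional value.* Let $j\ge1$, $r=r_j-\epsilon$ and $r'=r_j+\epsilon$, with $\epsilon\to0$. Put $W=S\setminus\Sigma_r$.

The core $\Sigma_{r'}$ is obtained from $\Sigma_r$ in two moves. First we add $W\cap\{\rho\le r'\}$, whose area is $o(1)$. Then we add the bubbles $D_1,\dots,D_l$ of level $r'$ that lie in $W$. Repeated use of Proposition 4.2 gives
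$$\delta(r')^2\le\big(\delta(r)+o(1)\big)^2+\sum_i\ell(\partial D_i)^2 .$$
The set $W\cap\{\rho=r'\}$ is the union of $\partial\Sigma_{r'}$ and the curves $\partial D_i$. So Lemma 2.2(b) gives
$$L(r')+\sum_i\ell(\partial D_i)\le L(r)+o(1).$$
Together these inequalities yield
$$Q(r_j+\epsilon)\le Q(r_j-\epsilon)+o(1).\tag{5.2}$$
The same argument at $r_0=0$, with $W=S\setminus\sigma$, yields
$$Q(\epsilon)\le4\,\mathrm{sys}(S)+o(1).\tag{5.3}$$

*Step 3: conclusion.* Integrate (5.1) over the intervals $[r_{j-1}+\epsilon,\,r_j-\epsilon]$, use (5.2) and (5.3), and let $\epsilon\to0$. By Lemmas 3.3 and 3.4,
$$2\pi\,\mathrm{NB}\le4\,\mathrm{sys}(S)\,\exp\Big(2\pi\sum_{k\in K}d_k^+\int_{T_k}\frac{dr}{L}\Big)\le4\,\mathrm{sys}(S)\,e^{2\pi\Lambda/E}.$$
For $(g,n)=(0,3)$ there are no essential curves, so $K$ is empty and the exponential factor is 1. ∎

## 6. Surfaces that realize the exponent

In this section we prove Theorem B. We plumb flat pairs of pants in the order that gives equality in Lemma 3.4, correct the curvature, and close up the surface.

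Let $N'=N$ in case (i) and $N'=n-3$ in case (ii). By concavity, $c_k>0$ for $k\le N'$. Put
$$\alpha_k=\begin{cases}c_k&\text{if }\lambda_k=1,\\ c_k/2&\text{otherwise,}\end{cases}\qquad\alpha=\alpha_{N'} .$$
The number $\alpha$ is not an integer. In case (i) it equals $a/2$. In case (ii), $y_1=\pm1$ would make the left-hand side of the hypothesis equal to $1+(y_2\pm y_3)^2$.

Let $M$ be a large parameter and $\eta=M^{-2}$. All constants in this section depend only on $g$ and $\boldsymbol\vartheta$.

### 6.1 An almost flat surface with boundary

For each $k=1,\dots,N'$ take a Riemann sphere with the following special points $p$, each with an order $\beta_p$.

- *Marked points.* The first sphere carries $x_1$, and the $k$-th carries $x_{k+1}$ if $k<n$. The order of $x_i$ is $\vartheta_i$.
- *Exits*, of order $-\alpha_k$. There is one if $\lambda_k=1$, and there are two otherwise.
- *Entrances*, of order $\alpha_{k-1}$, for $k\ge2$. There is one for each exit of the previous sphere.

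Each sphere has exactly three special points. Their orders add up to $c_{k-1}+\vartheta_{k+1}-c_k=1$.

If a sphere has two exits or two entrances, place them at $\pm4i$ and place the third point at $0$. Otherwise place the three points at $-4,0,4$. The metric
$$\prod_p|z-p|^{2\beta_p-2}\,|dz|^2$$
is flat, smooth at $\infty$, and invariant under complex conjugation. In the coordinate $z_p=z-p$ it has the form
$$e^{2\psi_p}\,|z_p|^{2\beta_p}\,|dz_p/z_p|^2,$$
with $\psi_p$ harmonic on $|z_p|\le2$.

Let $P_k$ be the $k$-th sphere with the disks $|z_p|<1$ around its exits and entrances removed. Join each exit $p$ of $P_k$ to the corresponding entrance $p'$ of $P_{k+1}$ by a cylinder $[0,2\pi M]\times\mathbb R/2\pi\mathbb Z$, with
$$z_p=e^{-t-i\phi},\qquad z_{p'}=e^{t+i\phi-2\pi M}.$$
Attach a cylinder $[0,T]\times\mathbb R/2\pi\mathbb Z$ to each exit of $P_{N'}$ in the same way. The length $T$ is fixed below.

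We obtain a Riemann surface $X$. In case (i) it has genus $g-1$ and two boundary circles. In case (ii) it is a disk. Conjugation defines an antiholomorphic involution $\tau$ of $X$, which in case (i) exchanges the two boundary circles.

Fix a smooth $\tau$-invariant conformal metric $h_*$ on $X$ that is independent of $M$ on each $P_k$ and equals $dt^2+d\phi^2$ on the cylinders.

Next we define a singular metric $h_0=e^{2\varphi}h_*$. On $P_k$ it is $\epsilon_k^2$ times the flat metric above, where
$$\epsilon_{N'}=e^{-2\pi M\lambda_{N'}c_{N'}},\qquad \epsilon_k/\epsilon_{k+1}=\exp\big(-2\pi M\alpha_k+\psi_{p'}(0)-\psi_p(0)\big).$$
By symmetry, two parallel cylinders give the same condition. Since $\alpha_k=\lambda_kc_k$ for $k<N'$, we have
$$\epsilon_1=\exp\big(-2\pi\Lambda M+O(1)\big).\tag{6.1}$$

On a connecting cylinder, the flat metrics from the two sides correspond to
$$\varphi=\log\epsilon_k+\alpha_kt+\psi_p(z_p)\qquad\text{and}\qquad\varphi=\log\epsilon_{k+1}+\alpha_k(t-2\pi M)+\psi_{p'}(z_{p'}).$$
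On $|t-\pi M|\le1$ these functions differ by $O(e^{-\pi M})$ in $C^2$. We interpolate between them there with a fixed cut-off function of $t$.

On the last cylinders we use the first expression, and we define $T$ by
$$\epsilon_{N'}\,e^{\alpha T+\psi_p(0)}=\alpha\eta .$$
This gives
$$T=\begin{cases}\pi M-\alpha^{-1}\log(1/\eta)+O(1)&\text{in case (i),}\\ 2\pi M-\alpha^{-1}\log(1/\eta)+O(1)&\text{in case (ii).}\end{cases}\tag{6.2}$$

The metric $h_0$ is $\tau$-invariant and has three further properties.

- Its curvature form on $X\setminus\boldsymbol x$ is $\xi_M\,dA_*$, with $|\xi_M|=O(e^{-\pi M})$.
- We have $e^{2\varphi}=O(\eta^2)$ away from $\boldsymbol x$, and $e^{2\varphi}=O(\eta^2|z_{x_i}|^{2\vartheta_i-2})$ near $x_i$.
- Within bounded $h_*$-distance of $\partial X$, in the coordinate $\zeta=e^{t-T+i\phi}$, we have $h_0=(1+o(1))\,\eta^2|d(\zeta^\alpha)|^2$.

### 6.2 Correcting the curvature

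**Lemma 6.1 (A spherical metric on $X$).** *For large $M$ there is a continuous $\tau$-invariant function $u$ on $X$, with $\|u\|_\infty=O(M^{-2})$, such that $h=e^{2u}h_0$ is spherical with angle $2\pi\vartheta_i$ at each $x_i\in X$.*

*Proof.* Let $\Delta$ be the Laplacian of $h_*$. We solve
$$-\Delta u=e^{2\varphi+2u}-\xi_M,\qquad u|_{\partial X}=0 .$$
Choose $q\in(1,2]$ such that all the functions $|z|^{2\vartheta_i-2}$ are locally in $L^q$, and let $q'$ be the conjugate exponent. Divide $X$ into $O(M)$ blocks: the $P_k$, and pieces of cylinders of length between 1 and 2. Let $\|f\|$ be the largest $L^q$ norm of $f$ on a block.

Let $v=Gf$ be the solution of $-\Delta v=f$ with $v|_{\partial X}=0$. Apply the Poincaré inequality to pairs of adjacent blocks, and then Cauchy–Schwarz along a chain of blocks ending on $\partial X$. This shows that the mean of $v$ on any block is $O(M^{1/2}\|dv\|_2)$. By the Sobolev inequality, the same bound holds for the $L^{q'}$ norm of $v$ on any block. Hence
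$$\|dv\|_2^2=\int fv\le CM^{3/2}\|f\|\,\|dv\|_2 .$$
Local elliptic estimates now give $\|Gf\|_\infty\le CM^2\|f\|$.

We have $\|e^{2\varphi}\|+\|\xi_M\|=O(M^{-4})$. So for large $M$ the map $u\mapsto G(e^{2\varphi+2u}-\xi_M)$ is a contraction of the unit ball of $C^0(X)$. Its fixed point is $O(M^{-2})$, and it is $\tau$-invariant by uniqueness.

The metric $h$ has curvature 1. Since $u$ is continuous, $h$ has the same conical angles as $h_0$. ∎

For $\beta>0$, let
$$h_\beta=\frac{4\beta^2|w|^{2\beta-2}\,|dw|^2}{(1+|w|^{2\beta})^2}$$
be the spherical metric on the Riemann sphere with two antipodal conical points of angle $2\pi\beta$.

**Lemma 6.2 (The boundary is standard).** *On the annulus $e^{-3}<|\zeta|<e^{-1}$ there are a holomorphic coordinate $w$ and a number $\alpha'=\alpha+O(M^{-3})$ such that $h=h_{\alpha'}$. Moreover $(2/\eta)^{1/\alpha'}w\to\zeta$ as $M\to\infty$.*

*In case (i), the same $\alpha'$ works at both boundary circles.*

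*Proof.* On $e^{-4}<|\zeta|<1$ the metrics $\eta^{-2}h$ converge to $|d(\zeta^\alpha)|^2$. Normalize a developing map $f$ of $h$ at a base point so that $2f/\eta\to\zeta^\alpha$, locally uniformly on the universal cover of this annulus.

The monodromy of $2f/\eta$ converges to multiplication by $e^{2\pi i\alpha}$. This is not the identity, so the monodromy has a fixed point that tends to $0$. Compose $f$ with a rotation of $\mathbb S^2$ through an angle $o(\eta)$ that moves this fixed point to $0$. The convergence persists, and the monodromy becomes multiplication by $e^{2\pi i\alpha'}$, with $\alpha'\to\alpha$.

Then $w=f^{1/\alpha'}$ is single-valued, and $(2/\eta)^{1/\alpha'}w\to\zeta$. In particular $w$ is injective on the smaller annulus, and $h=h_{\alpha'}$ there. In case (i) we transport the construction to the other boundary circle by $\tau$.

To estimate $\alpha'$, cut $X$ along the circles
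$$|w|=w_0:=e^{-2}(\eta/2)^{1/\alpha'},$$
and let $X'$ be the part containing the $P_k$. Its area is $O(M\eta^2)$. Each of its boundary circles has total turning $2\pi\alpha'(1+O(\eta^2))$. By Gauss–Bonnet, the sum of these turnings is $2\pi c_{N'}-\mathrm{Area}(X')$. Hence $\alpha'=\alpha+O(M\eta^2)$. ∎

In particular,
$$\log(1/w_0)=\alpha^{-1}\log(1/\eta)+O(1).\tag{6.3}$$

### 6.3 Closing up the surface

*Proof of Theorem B.* In case (i), glue the band $w_0\le|w|\le1/w_0$, with the metric $h_{\alpha'}$, to the two boundary circles of $X'$.

In case (ii) we use the following theorem of Umehara and Yamada [UY]; see also [E1]. For positive $\beta_1,\beta_2,\beta_3$, a sphere with three conical points of angles $2\pi\beta_i$ and non-coaxial monodromy exists if and only if
$$\sum_i\cos^2\pi\beta_i+2\prod_i\cos\pi\beta_i<1 .$$
The metric is unique. It depends continuously on the angles, since it is given by hypergeometric functions and the Hermitian form preserved by their irreducible monodromy.

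So for $\alpha'$ near $\alpha$ there is such a sphere $Y_{\alpha'}$ with angles $2\pi(\alpha',\vartheta_{n-1},\vartheta_n)$. Its first conical point has a neighbourhood isometric to $(\{|w|\le2w_*\},h_{\alpha'})$, with $w_*>0$ independent of $\alpha'$. Replace the disk $|w|<w_0$ in $Y_{\alpha'}$ by $X'$.

In both cases we obtain a closed spherical surface $S_M$ of genus $g$ with angles exactly $2\pi\boldsymbol\vartheta$. The boundary circle of $P_1$ at an exit is essential and has length $O(\epsilon_1)$. By (F2) and (6.1),
$$\mathrm{sys}(S_M)\le Ce^{-2\pi\Lambda M}.\tag{6.4}$$

It remains to estimate $E$. Conformally, $S_M$ consists of boundedly many *thick pieces* joined by straight cylinders of circumference $2\pi$. The thick pieces are the $P_k$, the annuli of Lemma 6.2 and, in case (ii), the set $Y_{\alpha'}\setminus\{|w|<w_*\}$. Extend $h_*$ from the inner part of $X'$ to a conformal metric on $S_M$ that is the product metric on these cylinders and has uniformly bounded geometry on the thick pieces.

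The waists of the cylinders represent the curves of a pants decomposition of $\dot S_M$. By (6.2) and (6.3), the cylinders in each isotopy class have total length $2\pi M+O(1)$, and one of them has length at least $M$. In particular $E\to0$.

Let $\gamma$ be a curve of the pants decomposition. Consider the test metric that equals $B^2h_*$ on the 1-neighbourhood of the thick pieces, equals $h_*$ on the rest of the cylinders isotopic to $\gamma$, and vanishes elsewhere. Its area is $4\pi^2M+O(B^2)$. A closed curve homotopic to $\gamma$ is of one of two kinds.

- It avoids the thick pieces. Then it lies in a cylinder isotopic to $\gamma$, and its length is at least $2\pi$.
- It meets a thick piece. Then its $h_*$-length inside the 1-neighbourhood is bounded below by a positive constant, because short closed curves lie in disks with at most one marked point.

For a suitable constant $B$, all such curves therefore have length at least $2\pi$. Hence
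$$\mathrm{Ext}_\gamma\ge\frac1{M+O(1)} .$$

Any other essential curve intersects some curve of the pants decomposition essentially. All curves homotopic to it then cross a cylinder of length at least $M$. The $h_*$-area of $S_M$ is $O(M)$, so the extremal length of such a curve is at least a constant times $M$.

We conclude that $1/E\le M+O(1)$. Together with (6.4), this proves the theorem. ∎

## 7. Consequences of the systole inequality

*Proof of Corollary C.* We have $\sum_k\lambda_k=R_{g,n}$ and $c_k^+\le\|\boldsymbol\vartheta\|_1$. So the inequality follows from Theorem A.

For optimality, take $\boldsymbol\vartheta=(l+\frac14,\frac12,\dots,\frac12)$ with $l$ a large integer. Then $a\in\frac14+\frac12\mathbb Z$, so $\mathrm{NB}\ge\frac14$. Theorem B applies, since in genus zero $y_2=y_3=0$ and $|y_1|<1$. Finally, $\Lambda/\|\boldsymbol\vartheta\|_1\to R_{g,n}$ as $l\to\infty$. ∎

**Remark 7.1 (The constant and the power of NB).** Let $0<t\le\frac12$, and double the spherical triangle with angles $(\frac\pi2,\frac\pi2,\pi t)$. The resulting surface has $\mathrm{NB}=t$ and $\Lambda=0$. Two of its conical points are at distance $\pi t$, so $\mathrm{sys}\le\pi t/2$. Thus equality holds in Theorem A. We do not claim that $\pi/2$ is the best constant for each other pair $(g,n)$.

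The power of $\mathrm{NB}$ cannot be lowered even if three-punctured spheres are excluded. As in [MP, Example 6.1], mark in addition the midpoint of the side opposite the angle $\pi t$. The resulting surfaces are all conformally equivalent. They have $\Lambda=\frac12$, $\mathrm{NB}=t$ and $\mathrm{sys}\le\pi t/2$.

Combining Theorem A with (F3) gives a direct form of the obstruction to small angles in [MP, Theorem D].

**Corollary 7.2 (Obstruction to a small angle).** *If a pointed Riemann surface with $\chi(\dot S)<0$ carries a conformal spherical metric with angles $2\pi\boldsymbol\vartheta$, then*
$$\min_i\vartheta_i\ \ge\ \frac{\mathrm{NB}}2\,\exp\left(-\frac{2\pi\Lambda_g(\boldsymbol\vartheta)}{\mathrm{Extsys}(\dot S)}\right).$$
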